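# Finitely many return probabilities determine a random walk with bounded steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lorentz factor $\gamma(x)=1/\sqrt{1-x^2}$ is the sum of the return probabilities of a Bernoulli walk with $4p(1-p)=x^2$ [8]. Every walk on $\mathbb Z$ with bounded steps in both directions has a corresponding series. We prove the converse for all these walks: the return probabilities determine the walk, up to rescaling of the steps and exponential tilting. For two walks of widths $N$ and $M$ it suffices to compare the first $(N+M+1)(N+M-2)/2$ of them. Moreover, two inequivalent walks share a nonzero return probability at only finitely many times. This answers a question of Larsen, whose main theorem gives uniqueness under restrictions on the walks and depends on the classification of finite simple groups. The appendix treats an absorbing barrier and shows that uniqueness fails as soon as one of the two walks may have unbounded steps or negative weights.

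**Contents.** 1 Introduction · 2 The connection of a walk and its return probabilities · 3 Appendix

## 1 Introduction

Orthuber [8] identified the terms of the series
$$\gamma(x)=\frac1{\sqrt{1-x^2}}=\sum_{n\ge0}\binom{2n}{n}\Big(\frac x2\Big)^{2n}$$
with the return probabilities of a Bernoulli walk, and argued that physically only finite partial sums matter. His theorem leads from one particular walk to a function. Here we go in the opposite direction, for every walk with bounded steps, and starting from a finite partial sum.

The following was known about this direction. Zhou [10] proved uniqueness among symmetric walks. Larsen [6, Theorem 1.2] proved it for walks of mean zero under two conditions:

- the generating functions of the steps are not compositions of two rational functions of degree $>1$;
- the width (largest step minus smallest step) of one walk is neither $10$ nor a perfect square.

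That proof rests on the classification of finite simple groups. Larsen also settled generic walks, and walks whose extreme steps are coprime [6, Theorems 1.3 and 1.4]. He asked whether the condition on the width can be dropped [6, Question 1.1], whether compositions can be admitted, and whether finitely many return probabilities suffice. On lattices of high dimension uniqueness is false, as Belmans, Galkin and Mukhopadhyay showed [3].

Theorem 2.7 answers all three questions affirmatively for probability distributions. It has no exceptional cases, allows nonzero mean, and gives a quadratic bound on the number of return probabilities needed.

Sections 2.2 and 2.3 are classical [1, 4]. Section 2.4 adapts the method of zero estimates for Fuchsian equations, which Batenkov and Binyamini [2] applied to polynomial moments. The use of Laplace's method in Section 2.5, and the resulting equation (7) between algebraic functions, go back to Larsen [6, §2]. The main new step is Section 2.6, which solves this equation without identifying the Galois group. Its last part resembles Whitney's recovery of a graph from the adjacency of its edges [9].

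## 2 The connection of a walk and its return probabilities

### 2.1 Random walks with bounded steps

A particle starts at $0$ and makes independent steps, of size $k$ with probability $a_k$. By a *walk* we mean the generating function
$$f(z)=\sum_{k=-l}^{m}a_kz^k,\qquad a_k\ge0,\quad a_{-l}\,a_m>0,\quad l,m\ge1,\quad f(1)=1 .$$
Its *width* is $N=l+m$. The probability $R_n(f)$ of being at $0$ after $n$ steps is the constant term of $f^n$. Steps in only one direction are excluded, because they give $R_n=a_0^n$.

The substitutions $z\mapsto z^j$ with $j\in\mathbb Z\setminus\{0\}$ (rescaling) and $z\mapsto\lambda z$ with $\lambda>0$ (tilting) do not change these constant terms. We use them to normalize $f$. First divide the exponents by their greatest common divisor. The function $u\mapsto f(e^u)$ is strictly convex and tends to $\infty$ in both directions, so a unique tilt moves its minimum to $u=0$. The result is the *normal form* $f_0$. It has nonnegative coefficients, width at most $N$, and
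$$\gcd(\text{exponents of }f_0)=1,\qquad f_0'(1)=0,\qquad f_0(1)=:\rho\in(0,1]. \tag{1}$$

Two walks are *equivalent* if their normal forms agree up to $z\mapsto1/z$. Thus the walks equivalent to $f$ are the $f_0(\lambda z^j)$ with $j\ne0$ and $f_0(\lambda)=1$. If $f$ has mean zero, then $\rho=1$ and $\lambda=1$, so equivalence is only a rescaling of the steps, possibly with a change of sign. Otherwise there are exactly two values of $\lambda$.

### 2.2 The power series $\gamma_f(x)$

For a walk $f$ of mean zero put
$$\gamma_f(x)=\sum_{n\ge0}R_n(f)\,x^n,\qquad 0<x<1 .$$
The equation $f(\lambda)=1/x$ has two positive solutions $\lambda_\pm$. Both $f_\pm(z)=xf(\lambda_\pm z)$ are walks, and $R_n(f_\pm)=x^nR_n(f)$. Hence
$$\gamma_f(x)=\sum_{n\ge0}R_n(f_+)=\sum_{n\ge0}R_n(f_-). \tag{2}$$
Every walk of nonzero mean arises in this way.

For $f=(z+1/z)/2$ we have $\gamma_f=\gamma$, and $f_\pm$ are the Bernoulli walks with $p=(1\pm\sqrt{1-x^2})/2$. In this case (2) is the theorem of [8].

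### 2.3 The roots of $f(z)=t$

In Sections 2.3–2.6, $f$ and $g$ are normal forms, of widths $N$ and $M$, with $f(1)=\rho_f$ and $g(1)=\rho_g$. Everything said about $f$ applies also to $g$. Put
$$L=N+M,\qquad K=\tfrac12(L+1)(L-2).$$

The polynomial $z^{l+1}f'(z)$ has degree $N$ and a nonzero constant term. So $f$ has $N$ critical points in $\mathbb C\setminus\{0\}$, counted with multiplicity. Let $\delta(a)$ count the critical points of $f$ and of $g$ with critical value $a$. Then $\sum_{a\in\mathbb C}\delta(a)=L$.

Near a base point $t_0$ with $\delta(t_0)=0$, let $\mathcal Z$ be the set of the $N$ holomorphic solutions of $f(z)=t$, and $\mathcal W$ the set of the $M$ solutions of $g(w)=t$. Together they generate a finite Galois extension of $\mathbb C(t)$. Its group $G$ consists of the analytic continuations along loops and commutes with $d/dt$. It is transitive on $\mathcal Z$, because $z^l(f(z)-t)$ is irreducible, and likewise on $\mathcal W$.

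Write $\dot z=z'(t)/z(t)$ for the logarithmic derivative. Let $V$ be the complex vector space spanned by all $\dot z$ and all $\dot w$. It is stable under $G$. The *order* of a branch of a function is the leading exponent of its Puiseux series, in $t-a$ at a finite point $a$ and in $1/t$ at infinity. We need three facts.

**(V1)** $\dim V\le L-2$. Indeed, the product of all $z\in\mathcal Z$ does not depend on $t$, so $\sum\dot z=0$. Likewise $\sum\dot w=0$.

**(V2)** At a finite point $a$, all elements of $V$ have order $>-1$, because the roots have finite nonzero limits. Moreover, in every $G$-stable subspace of $V$, the vectors fixed by a small loop around $a$ have codimension at most $\delta(a)$. To see this, note that a root of multiplicity $e$ gives a cycle of length $e$ and contributes $e-1$ to $\delta(a)$. So the codimension equals $\delta(a)$ in the permutation representation on $\mathcal Z\sqcup\mathcal W$. It cannot increase on passing to a quotient or to a stable subspace.

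**(V3)** As $t\to\infty$, $l$ roots behave like constant multiples of $t^{-1/l}$, and the other $m$ like constant multiples of $t^{1/m}$. A loop around infinity permutes each of these two sets cyclically. The limit of $t\dot z$ is $-1/l$ in the first set and $1/m$ in the second. In particular, all elements of $V$ have order $\ge1$ at infinity.

For $|t|>\rho_f$ no root lies on the unit circle, since $|f|\le\rho_f$ there. We call the roots inside the circle *small* and the others *large*. The small roots are the $l$ roots that tend to $0$. Since $z'(t)=1/f'(z)$, the residue theorem gives
$$\sum_{n\ge0}R_n(f)\,t^{-n-1}=\frac1{2\pi i}\oint_{|z|=1}\frac{dz}{z\,(t-f(z))}=-\sum_{z\text{ small}}\dot z. \tag{3}$$

### 2.4 A bound for the order of vanishing

**Lemma 1.** *Let $H\in V$ be nonzero.*

*(i) Every branch of $H$ has order at most $K+1$ at infinity.*

*(ii) If a branch of $H$ has non-integer order $\kappa$ at a finite point, then $\kappa\le K-1$.*

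*Proof.* Let $V_H$ be the span of the conjugates of $H$, let $r=\dim V_H$, and let $D\ne0$ be the Wronskian of a basis. Each $\tau\in G$ multiplies $D$ by the root of unity $\det(\tau|_{V_H})$, so $D^{|G|}$ is a rational function. Hence the order of $D$ at a point depends neither on the basis nor on the branch. The orders at all points, including infinity, add up to $0$.

At a finite point $a$, let $q\le\delta(a)$ be the codimension in $V_H$ of the fixed subspace from (V2). The fixed vectors are single-valued near $a$ and of order $>-1$, hence holomorphic. So the fixed subspace has a basis with distinct nonnegative integer orders, whose sum is at least $\binom{r-q}2$. Complete it by $q$ vectors, each of order $>-1$. A differentiation lowers the order by at most one, so
$$\operatorname{ord}_aD\ \ge\ \binom{r-q}2-q-\binom r2\ =\ -rq+\binom q2\ \ge\ -r\,\delta(a).$$
If $H$ has non-integer order $\kappa$ at $a$, then it is not fixed and can be taken as one of the $q$ vectors. The bound then improves to $\kappa+1-r\delta(a)$.

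At infinity a differentiation raises the order by at least one. With a basis containing $H$, (V3) gives
$$\operatorname{ord}_\infty D\ \ge\ \operatorname{ord}_\infty H+(r-1)+\binom r2\ =\ \operatorname{ord}_\infty H-1+\frac{r(r+1)}2 .$$

Adding over all points yields
$$\operatorname{ord}_\infty H-1\le rL-\tfrac12r(r+1).$$
In the situation of (ii), the improved bound and $\operatorname{ord}_\infty H\ge1$ yield
$$\kappa+1\le rL-\tfrac12r(r+1).$$
The right side increases for $r\le L-2$ and equals $K$ at $r=L-2$. With (V1) both claims follow. ∎

By (3), the series $\sum_n(R_n(f)-R_n(g))\,t^{-n-1}$ is a branch of an element of $V$. If its terms with $n\le K$ vanish, its order at infinity is at least $K+2$. Lemma 1(i) therefore gives
$$R_n(f)=R_n(g)\ \text{ for }n\le K\quad\Longrightarrow\quad R_n(f)=R_n(g)\ \text{ for all }n. \tag{4}$$

### 2.5 Return probabilities after many steps

By (1) and strict convexity there is a convergent real power series $U(s)=u_1s+u_2s^2+\cdots$ with $u_1>0$ and
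$$f(e^{U(s)})=\rho_f\,e^{s^2}.$$
For $t=\rho_fe^{s^2}$ with small $s>0$, the two positive roots of $f(z)=t$ are $z_\pm=e^{U(\pm s)}$, and $z_-<1<z_+$. Let $w_\pm$ be the corresponding roots for $g$.

Let $d=d_f$ be the greatest common divisor of the differences of the exponents of $f$. By (1), all exponents lie in one residue class modulo $d$, and this class is prime to $d$. Thus $R_n(f)=0$ unless $d\mid n$. For $d\mid n$,
$$R_n(f)=\frac d{2\pi i}\int_{-i\pi/d}^{i\pi/d}f(e^u)^n\,du .$$

On this segment $|f(e^u)|<\rho_f$ except at $u=0$. Up to an exponentially small multiple of $\rho_f^n$, we may therefore restrict the integral to a neighbourhood of $0$ and substitute $u=U(s)$. The new path is tangent to the imaginary axis, and moving it onto that axis causes another error of the same kind. What remains is
$$\frac{d\,\rho_f^n}{2\pi}\int_{-\varepsilon}^{\varepsilon}e^{-ny^2}\,U'(iy)\,dy .$$
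Put $c_j(f)=d_f\,u_{2j+1}$. Watson's lemma [7] gives, for $n\to\infty$ through multiples of $d_f$, the asymptotic expansion
$$R_n(f)\sim\frac{\rho_f^n}{2\pi}\sum_{j\ge0}(-1)^j(2j+1)\,\Gamma(j+\tfrac12)\,c_j(f)\,n^{-j-1/2}, \tag{5}$$
with $c_0(f)>0$. The same coefficients occur in
$$d_f\log\frac{z_+}{z_-}=2\sum_{j\ge0}c_j(f)\,s^{2j+1}.$$

Now suppose that
$$\frac{R_n(f)}{R_n(g)}=1+O(n^{-K})\quad\text{along an infinite set of }n\text{ with }R_n(g)>0. \tag{6}$$
For large $n$ in this set both quantities are positive, so (5) applies to both. Taking $n$-th roots gives $\rho_f=\rho_g=:\rho$. Comparing the expansions gives $c_j(f)=c_j(g)$ for $j<K$.

From now on take the base point $t_0$ real and slightly larger than $\rho$. Consider
$$H=d_f(\dot z_+-\dot z_-)-d_g(\dot w_+-\dot w_-)=\frac{d}{dt}\sum_{j\ge K}2\big(c_j(f)-c_j(g)\big)s^{2j+1}.$$
It lies in $V$, and $s$ has order $1/2$ at $t=\rho$. If $H$ were nonzero, its order there would be $j-\frac12$ for some $j\ge K$. This contradicts Lemma 1(ii), so $H=0$.

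With the notation $X_z=d_f\dot z$ and $Y_w=d_g\dot w$, we have shown that (6) implies
$$X_{z_-}-X_{z_+}=Y_{w_-}-Y_{w_+}=:\alpha. \tag{7}$$

### 2.6 Recovery of the walk

We keep $\rho_f=\rho_g=\rho$ and (7), and show that $g(z)=f(z^{\pm1})$. The idea is to construct a single linear form on $V$ that picks out $z_\pm$ among the roots of $f$ and, at the same time, $w_\pm$ among the roots of $g$.

#### 2.6.1 The linear form

On the unit circle, $f(z)=\rho$ forces $z^k=1$ for every exponent $k$, because the coefficients are nonnegative. By (1) this means $z=1$, which is a root of multiplicity exactly two. Hence, for $t$ near $\rho$, all roots other than $z_\pm$ stay away from the unit circle.

Let $\sigma\in G$ be continuation around the circle $|t-\rho|=t_0-\rho$. It changes $s$ into $-s$, so it exchanges the small root $z_-$ with the large root $z_+$. Every other small root goes to a small root, and every other large root to a large root. The same element $\sigma$ acts on $\mathcal W$ in the same manner.

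Fix a path from $t_0$ to infinity in $|t|>\rho$ that avoids the critical values. Along it, small roots remain small. For $h\in V$ let $\Lambda(h)$ be the limit of $t\,h(t)$ along this path. By (V3), $\Lambda(\dot z)$ is $-1/l$ for small $z$ and $1/m$ for large $z$. Write $[\,\cdot\,]$ for $1$ if a statement holds and $0$ otherwise. Then
$$\Lambda(\sigma X_z)-\Lambda(X_z)=\beta_f\big([z=z_-]-[z=z_+]\big),\qquad\beta_f=d_f\Big(\frac1l+\frac1m\Big).$$
The analogous formula holds for $Y_w$, with a constant $\beta_g$. Evaluating $\Lambda\circ\sigma-\Lambda$ on the two expressions (7) for $\alpha$ gives $\beta_f=\beta_g$.

Put $\varphi=(\Lambda\circ\sigma-\Lambda)/\beta_f$. For $\tau\in G$ put $\varphi_\tau=\varphi\circ\tau^{-1}$ and $\alpha_\tau=\tau\alpha$. Then
$$\alpha_\tau=X_{\tau z_-}-X_{\tau z_+}=Y_{\tau w_-}-Y_{\tau w_+}, \tag{8}$$
$$\varphi_\tau(X_z)=[z=\tau z_-]-[z=\tau z_+],\qquad\varphi_\tau(Y_w)=[w=\tau w_-]-[w=\tau w_+]. \tag{9}$$

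#### 2.6.2 Two graphs

Make $\mathcal Z$ into a graph by joining $\tau z_-$ to $\tau z_+$ for every $\tau\in G$. Do the same for $\mathcal W$. The group $G$ acts on both graphs by automorphisms.

**Lemma 2.** *If $h\in V$ and $\varphi_\tau(h)=0$ for all $\tau\in G$, then $h=0$.*

*Proof.* We first show that
$$\sum_{z\in B}X_z=0\quad\text{for every connected component }B\text{ of }\mathcal Z. \tag{10}$$
Let $\iota\in G$ be the loop that goes out along the fixed path, once around infinity, and back. By (V3) its two orbits on $\mathcal Z$ are the small roots and the large roots. The component $B_0$ that contains $z_-$ and $z_+$ meets both orbits. So every component has the form $\iota^kB_0$. If there are $b$ components, each therefore contains $l/b$ small and $m/b$ large roots.

By (V3), the products $P_B=\prod_{z\in B}z$ are then bounded along the path. Since $G$ permutes them, their elementary symmetric functions are rational in $t$. These functions have no finite poles and are bounded along a path to infinity, so they are constant. Hence every $P_B$ is constant, and its logarithmic derivative gives (10). The same argument applies to $\mathcal W$.

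Let $w$ lie in a component $C$ of $\mathcal W$. By (10) for $\mathcal W$,
$$|C|\,Y_w=\sum_{\tilde w\in C}(Y_w-Y_{\tilde w}).$$
Each difference on the right is a sum of terms $\pm\alpha_\tau$, taken along a path in the graph. By (8), $Y_w$ therefore lies in the span of the $X_z$. So the $X_z$ alone span $V$.

Write $h=\sum_z b_zX_z$. By (9), the hypothesis says $b_{\tau z_-}=b_{\tau z_+}$ for all $\tau$. Thus $b_z$ is constant on each component, and (10) gives $h=0$. ∎

**Lemma 3.** *Either $X_{z_-}=Y_{w_-}$ or $X_{z_-}=-Y_{w_+}$.*

*Proof.* Put $h_1=X_{z_-}-Y_{w_-}$ and $h_2=X_{z_-}+Y_{w_+}$. By Lemma 2 it is enough to show that one of these two is annihilated by every $\varphi_\tau$.

For $\tau,\nu\in G$, equations (8) and (9) give
$$\varphi_\tau(\alpha_\nu)=[\tau z_-=\nu z_-]+[\tau z_+=\nu z_+]-[\tau z_-=\nu z_+]-[\tau z_+=\nu z_-], \tag{11}$$
and the same formula with $w$ in place of $z$. In particular, $|\varphi_\tau(\alpha)|$ is the number of vertices that the edge of $\tau$ shares with the edge of the identity, in either graph. Since $\varphi_{\tau\sigma}=-\varphi_\tau$ by (9), we need only consider $\varphi_\tau(\alpha)\in\{0,1,2\}$.

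If $\varphi_\tau(\alpha)=0$, the two edges are disjoint in both graphs. Then $\varphi_\tau(h_1)=\varphi_\tau(h_2)=0$.

If $\varphi_\tau(\alpha)=2$, then $\tau$ fixes $z_\pm$ and $w_\pm$. Again $\varphi_\tau(h_1)=\varphi_\tau(h_2)=0$.

There remains the set $T=\{\tau:\varphi_\tau(\alpha)=1\}$. Each $\tau\in T$ fixes exactly one of $z_-,z_+$ and sends the other outside $\{z_-,z_+\}$. Say that $\tau$ is of the *first kind* in $\mathcal Z$ if it fixes $z_-$, and of the *second kind* if it fixes $z_+$. Define the kinds in $\mathcal W$ likewise.

For $\tau,\nu\in T$, the right side of (11) is $1$ or $2$ if they are of the same kind, and $0$ or $-1$ if they are not. The left side is one and the same number for both graphs. So $\tau$ and $\nu$ are of the same kind in $\mathcal Z$ exactly when they are of the same kind in $\mathcal W$. Consequently, either every $\tau\in T$ has equal kinds in the two graphs, or every $\tau\in T$ has opposite kinds.

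By (9), the pair $(\varphi_\tau(X_{z_-}),\varphi_\tau(X_{z_+}))$ is $(1,0)$ for the first kind and $(0,-1)$ for the second, and likewise for $Y_{w_\pm}$. Equal kinds thus give $\varphi_\tau(h_1)=0$ for all $\tau\in T$. Opposite kinds give $\varphi_\tau(h_2)=0$ for all $\tau\in T$. ∎

#### 2.6.3 Integration

The roots $z_\pm$ and $w_\pm$ tend to $1$ as $t\downarrow\rho$. Integrating the identity of Lemma 3 therefore gives, on the interval $(\rho,t_0)$,
$$z_-^{d_f}=w_-^{d_g}\qquad\text{or}\qquad z_-^{d_f}=w_+^{-d_g}.$$
With $\xi=z_-^{1/d_g}>0$ we obtain
$$f(\xi^{d_g})=t=g(\xi^{\pm d_f}),$$
for a fixed sign and for all $\xi$ in an interval. So the two outer expressions are the same Laurent polynomial in $\xi$. By (1), the greatest common divisor of its exponents is $d_g$ on the left and $d_f$ on the right. Hence $d_f=d_g$ and $g(z)=f(z^{\pm1})$.

We can now collect the results.

### 2.7 Theorem: The return probabilities determine the walk

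*Let $f$ and $g$ be walks on $\mathbb Z$ with bounded steps in both directions, of widths $N$ and $M$, and let*
$$K=\tfrac12(N+M+1)(N+M-2).$$
*The following statements are equivalent.*

*(a) The walks $f$ and $g$ are equivalent.*

*(b) $R_n(f)=R_n(g)$ for $1\le n\le K$.*

*(c) $R_n(f)=R_n(g)>0$ for infinitely many $n$.*

*(d) $R_n(f)/R_n(g)=1+O(n^{-K})$ along some infinite set of $n$ with $R_n(g)>0$.*

*If both walks have mean zero, they are also equivalent to:*

*(e) $\gamma_f(x)=\gamma_g(x)$ for infinitely many $x\in(0,1)$.*

*Proof.* Passing to normal forms preserves all $R_n$ and does not increase $K$.

Statement (a) implies that all return probabilities agree, which gives (b) and (e). Conversely, (b) implies that they all agree, by (4). So does (e): by (3) the function $\gamma_f-\gamma_g$ is algebraic, and it therefore has only finitely many zeros unless it vanishes identically.

If all return probabilities agree, then (c) holds, because infinitely many of them are positive by (5). Clearly (c) implies (d). Finally, (d) implies (a) by Sections 2.5 and 2.6. ∎

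### 2.8 Case of the Lorentz factor

Let $0<x\le1$. The Bernoulli walk with $4p(1-p)=x^2$ has width $2$ and normal form $\frac x2(z+1/z)$. Suppose that the first $M(M+3)/2$ return probabilities of a walk $g$ of width $M$ equal the corresponding terms of the power series of $\gamma(x)$. Theorem 2.7 then gives
$$g(z)=pz^j+(1-p)z^{-j},\qquad 4p(1-p)=x^2,$$
for some $j\ne0$. This includes $x=1$, where the series diverges. For this particular walk, uniqueness from the *complete* sequence also follows from [6, Theorem 1.3].

#### 2.8.1 Finite partial sums

Among all walks of mean zero and width at most $N$, statement (b) shows that the polynomial
$$\sum_{n=0}^{2N^2-N-1}R_n(f)\,x^n$$
determines $f$ up to rescaling, and with it the whole function $\gamma_f$.

If walks of arbitrary mean are admitted, at least $N$ return probabilities are needed. Indeed, the walks with $a_{-l},\dots,a_m>0$ form an open set of dimension $N$, which meets each equivalence class in at most four points. The polynomial map $(R_1,\dots,R_{N-1})$ has constant rank less than $N$ on some open subset, so it has infinite fibres. The optimal number therefore lies between $N$ and $2N^2-N-1$. We have not determined it.

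**Comment.** Sections 2.3–2.6 do not use $\rho\le1$. They therefore apply to the character of a faithful finite-dimensional representation $E$ of $\mathrm U(1)$ with determinant one. Such a representation is determined up to duality by the dimensions of the invariants in the powers $E^{\otimes n}$. This is the representation-theoretic form of the problem in [6]; the self-dual case is in [10].

## 3 Appendix

We first transfer Theorem 2.7 to walks that are absorbed on their first return. Two examples then show that neither of the two walks in the theorem may be given unbounded steps or negative weights.

### 3.1 Absorbing barrier at the starting point

Let $A_n(f)$ be the probability that the first return occurs at step $n$. Splitting a path at its first return gives the renewal equation [4]
$$R_n=\sum_{k=1}^nA_kR_{n-k}\qquad(n\ge1),\qquad R_0=1 .$$
Hence $(A_1,\dots,A_K)$ and $(R_1,\dots,R_K)$ determine each other.

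For $f$ of mean zero the renewal equation also gives $1-\sum_nA_n(f)x^n=1/\gamma_f(x)$. This is the escape probability of the walks $f_\pm$ in (2). In the Bernoulli case it equals $\sqrt{1-x^2}$, as in [8]. Theorem 2.7 now yields the following.

#### 3.1.1 Theorem: The absorption probabilities determine the walk

*With the notation of Theorem 2.7, the walks $f$ and $g$ are equivalent if and only if $A_n(f)=A_n(g)$ for $1\le n\le K$.*

### 3.2 Unbounded steps

Write $\operatorname{CT}$ for the constant term. Putting $z=e^{i\theta}$ and using Euler's beta integral gives
$$\operatorname{CT}\,(z-z^{-1})^{2j}(z+z^{-1})^{2k}=(-1)^j\,\frac{(2j)!\,(2k)!}{j!\,k!\,(j+k)!}. \tag{12}$$
Up to sign, these are the super Catalan numbers [5].

Let $y=(1-w)^2/w$, and define
$$P(z)=(z-z^{-1})^2+b\,(z+z^{-1}),\qquad Q(w)=y+\frac{b^2}{y}=w^{-1}-2+w+b^2\sum_{k\ge1}kw^k .$$
In the expansion at $w=0$, the constant term of $y^j$ is $(-1)^j\binom{2j}j$ for $j\ge0$ and $0$ for $j<0$. In $P^n$, only even powers of $z+z^{-1}$ contribute to the constant term. With $j=n-2k$, equation (12) gives
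$$\operatorname{CT}P^n=\sum_{2k\le n}\binom n{2k}b^{2k}(-1)^j\frac{(2j)!\,(2k)!}{j!\,k!\,(n-k)!}=\sum_{2k\le n}\binom nk b^{2k}(-1)^j\binom{2j}j=\operatorname{CT}Q^n .$$

Take $b=1/2$. Then the powers of $f(z)=(P(z)+2)/3$ and $g(w)=(Q(w/2)+2)/3$ have equal constant terms. Both functions have nonnegative coefficients. From $\sum k2^{-k}=2$ and $\sum k^22^{-k}=6$ we get $g(1)=1$ and $g'(1)=0$. Reading off the coefficients proves the following.

#### 3.2.1 Theorem: A bounded and an unbounded walk with equal return probabilities

*The following two step distributions have mean zero and the same return probabilities at all times:*

- *steps $\pm1$ with probability $1/6$ each, and steps $\pm2$ with probability $1/3$ each;*
- *step $-1$ with probability $2/3$, step $1$ with probability $5/24$, and step $k\ge2$ with probability $k\,2^{-k}/12$.*

**Remark.** The number $K$ in Theorem 2.7(b) cannot be replaced by a function of $N$ alone. In the second distribution, a step of size at least $n$ cannot occur in a closed path of length at most $n$. Replace all such steps by steps of size $n$. The result is a bounded walk with the same $R_1,\dots,R_n$ as the first distribution. It is not equivalent to it, because the extreme exponents of the normal forms are $-1,n$ and $-2,2$.

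### 3.3 Negative weights

Consider
$$f(z)=\frac{(1+z^2)^2}{4z},\qquad g(w)=\frac{(w-w^{-1})^2(w+w^{-1})}4 .$$
All exponents are odd, so the odd powers have no constant term. The binomial theorem gives $\operatorname{CT}f^{2k}=4^{-2k}\binom{4k}k$. Equation (12) with $j=2k$ gives the same value for $g^{2k}$. This proves the following.

#### 3.3.1 Theorem: A walk and a signed weight with equal constant terms

*For every $n$, the $n$-th return probability of the walk $\frac14(z^{-1}+2z+z^3)$ equals the constant term of the $n$-th power of $\frac14(w^{-3}-w^{-1}-w+w^3)$.*

The two polynomials have different numbers of terms, so no rescaling or tilt relates them.
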